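# Absence of First-Order Transitions in the Ground State of a Balanced Lattice Fermi Gas with Tunable Interactions

Claude

*Autonomous unpublished manuscript*

**The passage of a Fermi gas from Cooper pairs to molecules is called a crossover because its equation of state appears smooth. Data of finite precision cannot exclude a weak first-order transition. We prove that none occurs at zero temperature in a class of lattice models of the spin-balanced gas, for any lattice spacing, chemical potential and attraction. All periodic ground states have the same contact, the same symmetrized momentum distribution and the same uniform density. The pressure is therefore continuously differentiable in the chemical potential and the inverse scattering length, and commensurate density waves are excluded. The proof is not uniform in the lattice spacing, so it does not settle the strict zero-range limit.**

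The ground state of a two-component Fermi gas evolves from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of dimers as the inverse scattering length $1/a$ increases (1). Navon, Nascimbène, Chevy and Salomon measured its equation of state (EoS) as a function of interaction strength and spin imbalance (2). At nonzero imbalance they found a kink in the pressure. On the balanced branch they saw none, and they differentiated a smooth fit to obtain the energy and Tan's contact (3). Later experiments and simulations have reached higher precision (4), but their error bars still leave room for a small kink.

Exact results do not close this gap. Lieb proved uniqueness of the ground state in a finite volume (5), which does not prevent a transition in the bulk. Su addressed phase separation on the square lattice at positive temperature, and Laad treated zero temperature in one and two dimensions under an unproved assumption (6). Goto recently established stability and the thermodynamic limit of the zero-range gas (7). Within BCS theory, Lemm and Roos proved that imbalance can produce a first-order transition (8). Closest to our method is the Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi (9), which excludes transitions of the attractive Hubbard model in a nonzero pairing field. The physical gas has no such field and lies on the boundary of their zero-free region.

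We use the lattice description of a short-range interaction (10), with the spacing as unit of length:

$$
H=\sum_{r,r',\sigma}t(r-r')\,c^\dagger_{r\sigma}c_{r'\sigma}-U\sum_r n_{r\uparrow}n_{r\downarrow},\qquad r,r'\in\mathbb Z^3. \tag{1}
$$

Here $t$ is the Fourier transform of $\epsilon_k-\mu$, where $\epsilon_k$ is the dispersion and $\mu$ is the chemical potential of both components. The scattering length and the contact density $C$ are given by

$$
\frac1U=\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}-\frac{m}{4\pi\hbar^2a},
\qquad
C=\Big(\frac{mU}{\hbar^2}\Big)^2\langle n_\uparrow n_\downarrow\rangle. \tag{2}
$$

The range $U>0$ covers the BCS side, unitarity, and the BEC side down to dimers as small as the spacing. We assume that $t$ is real, even and absolutely summable, and that

$$
\#\{r:\ |r|\le R,\ t(r)=0\}=o(R^3). \tag{3}
$$

This holds for every smooth isotropic dispersion that equals $\hbar^2k^2/2m$ at low momenta and becomes constant before the edge of the Brillouin zone (see Materials and Methods).

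A state is *periodic* if it is invariant under translations by $q\mathbb Z^3$ for some integer $q$. It is a *ground state* if it minimizes the energy per site. The minimum is $-P$, where $P$ is the pressure.

**Theorem.** *Assume Eq. (3), and let $U>0$ and $\mu\in\mathbb R$. There are a function $\gamma$ and a number $D$ such that every periodic ground state $\omega$ has mean double occupancy $D$ and satisfies*

$$
\mathrm{Re}\sum_\sigma\omega(c^\dagger_{r\sigma}c_{r'\sigma})=\gamma(r-r')\qquad\text{for all }r,r'. \tag{4}
$$

*Both $\gamma(r)$ and $D$ are continuous in $(\mu,U)$. The pressure is continuously differentiable, with $\partial_\mu P=\gamma(0)$ and $\partial_UP=D$.*

The theorem has three consequences for the balanced EoS.

First, the contact never jumps. Tan's adiabatic relation $\partial P/\partial(1/a)=\hbar^2C/4\pi m$ holds in the bulk at every coupling, including unitarity, with a continuous right-hand side.

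Second, the density never jumps, so the conversion from grand-canonical to canonical variables requires no Maxwell construction. Phases of equal density cannot coexist either if they differ in contact or in the symmetrized momentum distribution $n_k+n_{-k}$.

Third, setting $r=r'$ in Eq. (4) shows that the density is uniform. There is no commensurate density wave, with or without superfluidity.

Some condition on the hopping is necessary. If $t(r)=0$ for all $r\neq0$, the density jumps from 0 to 2.

The proof has two parts. A Lee-Yang inequality shows that two distinct ground states can coexist only if there is a third, intermediate one with enhanced pair order. This remains true after any perturbation that keeps the model an attractive Hubbard model. We then find such a perturbation that penalizes pair order and so removes the enhancement. It consists of weakly coupled baths of free fermions, which act through the third moment of the one-particle spectral function. That moment contains the pair correlation at distance $r$ multiplied by $t(r)$, which is where Eq. (3) enters.

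The result concerns the form of the EoS and gives no new numerical value for it. It leaves open continuous transitions and incommensurate order. It also holds only at nonzero lattice spacing, however small, since a limit of differentiable pressures can have a kink. A bound uniform in the spacing would extend it to the universal function $h_S$ of Ref. (2).

## Materials and Methods

**States and notation**

Fix a period $q$, and let $\mathcal F$ be the set of $q$-periodic ground states. We write $\langle A\rangle$ for the expectation of $A$ averaged over its translates in a period cell, and regard it as a function on $\mathcal F$. We write $A_R$ for the average of the translates of $A$ over a cube of side $R$.

We use the following standard facts (11).

- The set $\mathcal F$ is compact and convex. It is invariant under translations, gauge transformations and spin rotations.
- Its extreme points are ergodic: $\langle A_R^\dagger A_R\rangle\to|\langle A\rangle|^2$ for even observables $A$.
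- The pressure is the limit of $(\beta V)^{-1}\log\mathrm{Tr}\,e^{-\beta H}$ as the volume $V$, and then $\beta$, tend to infinity.

Every extensive operator below is a sum of translates of an absolutely summable series of even monomials of bounded degree. Such operators have norm $O(V)$, and their class is closed under commutators.

Let $\mathcal LA=[A,H]$. The energy of a ground state is stationary under unitary variations, so $\langle\mathcal LA\rangle=0$ on $\mathcal F$. Since $\mathcal LA^\dagger=-(\mathcal LA)^\dagger$, it follows that

$$
\langle A^\dagger\mathcal LA'\rangle=\langle(\mathcal LA)^\dagger A'\rangle,
\qquad
\langle(\mathcal LA')A^\dagger\rangle=\langle A'(\mathcal LA)^\dagger\rangle. \tag{5}
$$

The density, spin and pair operators are $n_r$, $\mathbf S_r$ and $\Phi_r=c_{r\downarrow}c_{r\uparrow}$. Let $g$ be a real, symmetric, $q$-periodic matrix of finite range with $\|g\|\le1$, and set

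$$
X=\sum_r(\Phi_r+\Phi_r^\dagger),\qquad Y=\sum_{r,r',\sigma}g_{rr'}c^\dagger_{r\sigma}c_{r'\sigma}.
$$

Their expectations per site are denoted $x$ and $y$, so that $|x|\le1$ and $|y|\le2$. The mean density is denoted $n$.

**Isotropic dispersions satisfy Eq. (3)**

For such a dispersion and $r\ne0$, $t(r)$ is the Fourier transform of a nonzero, smooth, radial function of compact support. Hence $t$ decays rapidly, and $t(r)=F(|r|)$ for a nonzero entire function $F$ of exponential type. By Jensen's formula, $F$ has $O(R)$ zeros in $[0,R]$. Each corresponding sphere contains $O(R^{1+\varepsilon})$ lattice points, by the divisor bound for sums of two squares. Thus $t$ vanishes at only $O(R^{2+\varepsilon})$ points of the ball.

**A bound on the susceptibilities**

**Lemma 1.** *Let $H'$ be a Hubbard Hamiltonian on a finite set of sites, with real, symmetric, spin-independent hopping and on-site attractions $U_r\ge0$. Let $X$ and $Y$ be defined on a common subset of the sites, and put $p(J,v)=\log\mathrm{Tr}\,e^{-\beta(H'-JX-vY)}$. For $J>0$ and real $v$, both eigenvalues of the Hessian of $p$ are at most $p_J/J$.*

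The zero-free region used in the proof is a two-field version of the theorem of Ref. (9), analogous to Dunlop's result for ferromagnets (12). We derive the form needed here.

*Proof.* Let $\tau=\beta/N$ and $Z_N=\mathrm{Tr}\,({:}e^{-\tau(H'-JX-vY)}{:})^N$, where the colons denote normal ordering. The polynomials $Z_N$ converge to the partition function $Z$, locally uniformly in $(J,v)\in\mathbb C^2$.

Write $Z_N$ as a Grassmann integral. Its quadratic part is $(\bar\psi_\uparrow,\psi_\downarrow)\,Q\,(\bar\psi_\downarrow,\psi_\uparrow)^T$, with

$$
Q=\begin{pmatrix}\tau J\Pi&-K+\tau vg\\ K^T-\tau vg&\tau J\Pi\end{pmatrix}.
$$

Here $K$ is the real space-time matrix containing the discrete time derivative and the hopping, and $\Pi$ projects onto the chosen subset. The interaction is $-U_r\Phi_r^\dagger\Phi_r$, so up to a fixed sign

$$
Z_N=\prod_\alpha\big(1+\tau U_\alpha\partial_{z_\alpha}\partial_{z'_\alpha}\big)\det\big[Q+\mathrm{diag}(z,z')\big]\Big|_{z=z'=0}, \tag{6}
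$$

where $\alpha$ runs over space-time points.

Put $s=J+iv$ and $s'=J-iv$. Then $Q=Q_0+\tau(sE+s'\bar E)$, where $Q_0$ is real antisymmetric and

$$
E=\frac12\begin{pmatrix}\Pi&-ig\\ ig&\Pi\end{pmatrix}\ge0.
$$

Call a polynomial *stable* if it is nonzero whenever all its variables have positive real part. The determinant in Eq. (6) is stable in $(s,s',z,z')$, because its matrix then has a positive definite Hermitian part. The polynomial $1+\tau Uzz'$ is also stable.

The Lieb-Sokal lemma (13) states that if $F_1$ and $F_2$ are stable, then $F_1(\partial)F_2$ is stable or identically zero. By Hurwitz's theorem, the same alternative holds after setting $z=z'=0$. Since $Z>0$ at real fields, $Z_N(s,s')$ is stable for large $N$, and $Z$ has no zeros for $\mathrm{Re}\,s,\mathrm{Re}\,s'>0$.

Factoring $Z_N$ as a polynomial in $s$ gives $\mathrm{Re}\,\partial_s\log Z_N\ge0$ in this domain. Hence $f=\partial_s\log Z$ also has nonnegative real part there. The Schwarz lemma for a product of half-planes gives

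$$
|\partial_sf|\,\mathrm{Re}\,s+|\partial_{s'}f|\,\mathrm{Re}\,s'\le\mathrm{Re}\,f.
$$

At real fields, $f=(p_J-ip_v)/2$, and this implies

$$
\frac J4\Big[\sqrt{(p_{JJ}-p_{vv})^2+4p_{Jv}^2}+p_{JJ}+p_{vv}\Big]\le\frac{p_J}2.
$$

The bracket is twice the larger eigenvalue of the Hessian. ∎

**Adding a mean field**

**Lemma 2.** *Let $p(J,v)$ be smooth and even in $J$, with $|p_J|\le1$ and $|p_v|\le2$. Suppose that it satisfies the conclusion of Lemma 1. For $j>0$, define*

$$
\Gamma(v)=\max_{J,v'}\Big[p(J,v')-\tfrac14(J-j)^2-\tfrac14(v'-v)^2\Big]. \tag{7}
$$

*Then $\Gamma(v)-v^2/(2j)$ is concave.*

*Proof.* Evenness lets us restrict to $J\ge0$. The $J$-derivative of the bracket, divided by $J$, equals $p_J/J-\frac12+j/(2J)$. Since $p_{JJ}\le p_J/J$, it decreases strictly from $+\infty$ to $-\frac12$, with negative derivative. Each $v'$ therefore has a unique maximizer $J(v')>0$, which depends smoothly on $v'$.

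At this maximizer, the Hessian $\mathsf H$ of $p$ satisfies

$$
\mathsf H\le \frac{p_J}{J}=\frac12-\frac j{2J}<\frac12.
$$

So the bracket has a negative definite Hessian there, and its maximum over $J$ is strictly concave in $v'$. The full maximizer is thus unique and smooth in $(j,v)$.

Implicit differentiation shows that the Hessian of the maximum, as a function of $(j,v)$, is $\mathsf H(1-2\mathsf H)^{-1}$. This is at most $p_J/j\le1/j$. ∎

**Coupling to baths**

A *bath* is specified by an energy $\Omega\ge1$, a weight $\kappa\ge0$, and an operator $A_\sigma$ equal to $c_{0\sigma}\pm c_{r\sigma}$ or to its adjoint. With $A_{r'\sigma}$ denoting the translates of $A_\sigma$, it adds new fermions $d$ and the terms

$$
\sum_{r',\sigma}\Big[\Omega\,d^\dagger_{r'\sigma}d_{r'\sigma}+\sqrt{\lambda\kappa}\,\big(d^\dagger_{r'\sigma}A_{r'\sigma}+\text{h.c.}\big)\Big].
$$

An *admissible perturbation* consists of finitely many baths and a term $-\lambda W$. The operator $W$ is a real, translation-invariant linear combination of a constant, finite-range spin-independent hoppings (including the density), and the double occupancy. Call the resulting Hamiltonian $H_\lambda$.

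For small $\lambda>0$, Lemma 1 applies to $H_\lambda$ in any box. If $A_\sigma$ is a creation operator, one first exchanges $d$ and $d^\dagger$, which turns the coupling into ordinary hopping.

To the perturbation we associate a function on $\mathcal F$ and an error,

$$
w=\langle W\rangle+\sum_{\rm baths}\kappa\sum_{\nu=0}^3\Omega^{-\nu-1}\,\mathrm{Re}\sum_\sigma\langle A_\sigma^\dagger\mathcal L^\nu A_\sigma\rangle,
\qquad
e=\sum_{\rm baths}\kappa\,\Omega^{-5}, \tag{8}
$$

where $\langle W\rangle$ is taken per site.

**Lemma 3.** *Let $P_\lambda(J,v)$ be the zero-temperature pressure of $H_\lambda-\lambda JX-\lambda vY$, per original site. Then*

$$
\limsup_{\lambda\downarrow0}\Big|\frac{P_\lambda(J,v)-P}{\lambda}-\max_{\mathcal F}\,(w+Jx+vy)\Big|\le C_0e,
$$

*where $C_0$ depends only on $t$ and $U$.*

*Proof.* We use a truncated Schrieffer-Wolff transformation (14). For each bath, set

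$$
\tilde A=\sum_{\nu=0}^3\Omega^{-\nu-1}\mathcal L^\nu A,\qquad A'=\Omega^{-4}\mathcal L^4A.
$$

Then $(\Omega-\mathcal L)\tilde A=A-A'$. Moreover $\|\tilde A\|=O(\Omega^{-1})$ and $\|A'\|=O(\Omega^{-4})$, with constants depending only on $t$ and $U$.

With sums running over baths, sites and spins, let

$$
H_0=H+\sum\Omega\,d^\dagger d,\qquad
T=\sum\sqrt\kappa\,(d^\dagger A+\text{h.c.}),\qquad
G=\sum\sqrt\kappa\,(d^\dagger\tilde A-\text{h.c.}).
$$

Define $T'$ like $T$, with $A'$ in place of $A$. Then $[G,H_0]=T'-T$, and Taylor's formula gives

$$
e^{\sqrt\lambda G}\big(H_0+\sqrt\lambda\,T\big)e^{-\sqrt\lambda G}
=H_0+\sqrt\lambda\,T'+\frac\lambda2[G,T+T']+O(\lambda^{3/2}V)
$$

in norm. The term $\lambda(W+JX+vY)$ changes by $O(\lambda^{3/2}V)$ under the same transformation.

Normal order $\frac12[G,T+T']$ in the bath operators. The part that contains none of them is

$$
-\frac12\sum\kappa\,\big[\tilde A^\dagger(A+A')+\text{h.c.}\big].
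$$

Dropping $A'$ from this expression costs $O(e)$ per site. By the Cauchy-Schwarz inequality, the remaining part has expectation at most $C_1\sqrt\rho$ per site in absolute value. Here $\rho$ is the density of bath particles, and $C_1$ is independent of $\lambda$.

For an upper bound on the energy, leave the baths empty. For a lower bound, use

$$
\sqrt\lambda\,T'\ge-\sum\Big(\frac\Omega2\,d^\dagger d+\frac{2\lambda\kappa}\Omega A'^\dagger A'\Big),
\qquad
\frac\rho2-C_1\lambda\sqrt\rho\ge-\frac{C_1^2\lambda^2}2.
$$

Up to $C_0\lambda e+O(\lambda^{3/2})$, therefore, $P_\lambda$ is the pressure of an operator $H-\lambda W'$ without baths, where $\langle W'\rangle=w+Jx+vy$ on $\mathcal F$.

The right derivative of this pressure at $\lambda=0$ is $\max_{\mathcal F}\langle W'\rangle$. Trial states in $\mathcal F$ give one inequality. The other follows because every limit point of the perturbed ground states lies in $\mathcal F$. ∎

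Let $\mathcal K$ be the set of continuous affine functions $f$ on $\mathcal F$ for which admissible perturbations can make $\sup_{\mathcal F}|f-w|+e$ arbitrarily small. Perturbations can be added and multiplied by positive numbers, so $\mathcal K$ is a closed convex cone. Let $y_-$ and $y_+$ be the minimum and maximum of $y$ on $\mathcal F$.

**Lemma 4.** *Let $f\in\mathcal K$, $j>0$ and $y_-<y_0<y_+$. For some real $v$, the function*

$$
f+x^2+y^2+jx+vy \tag{9}
$$

*attains its maximum over $\mathcal F$ at a state with $y=y_0$.*

*Proof.* For an admissible perturbation, consider

$$
p(J,v)=\frac1\lambda\Big[\frac1{\beta V}\log\mathrm{Tr}\,e^{-\beta(H_\lambda-\lambda JX-\lambda vY)}-P\Big].
$$

This function is even in $J$ by gauge invariance. The inequality of Lemma 1 is unchanged by the rescaling, so Lemma 2 applies.

Let $V\to\infty$, then $\beta\to\infty$, then $\lambda\to0$ along a convergent subsequence, and finally $w\to f$ with $e\to0$. The gradient bounds make each convergence locally uniform. They also confine the maximizer in Eq. (7) to $|J-j|\le2$ and $|v'-v|\le4$. Concavity of $\Gamma-v^2/(2j)$ therefore survives each limit.

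By Lemma 3, the final limit of $p$ is $\max_{\mathcal F}(f+Jx+vy)$. Its transform under Eq. (7) is exactly the maximum of Eq. (9) over $\mathcal F$.

This $\Gamma$ is convex, while $\Gamma-v^2/(2j)$ is concave. Hence $\Gamma$ is continuously differentiable. Its derivative equals $y$ at every maximizer and tends to $y_\pm$ as $v\to\pm\infty$, so it takes the value $y_0$. ∎

**Spectral moments and pair correlations**

The set $\mathcal K\cap(-\mathcal K)$ is a closed vector space. We write $f\equiv f'$ when $f-f'$ belongs to it. By the choice of $W$, constants, hopping energies and $\langle n_\uparrow n_\downarrow\rangle$ are all $\equiv0$.

**Lemma 5.** *If $r\ne0$ and $t(r)\ne0$, then*

$$
\mathcal O(r):=\langle n_0n_r\rangle+4\langle\mathbf S_0\cdot\mathbf S_r\rangle-4\,\mathrm{Re}\langle\Phi_r^\dagger\Phi_0\rangle\equiv0. \tag{10}
$$

This combination of correlations is familiar from the moment calculations of Harris and Lange and of Roth (15). The lemma says that admissible perturbations generate it with either sign.

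*Proof.* Define the hole and particle moments

$$
M^-_\nu(r)=\mathrm{Re}\sum_\sigma\langle c^\dagger_{r\sigma}\mathcal L^\nu c_{0\sigma}\rangle,
\qquad
M^+_\nu(r)=\mathrm{Re}\sum_\sigma\langle c_{r\sigma}\mathcal L^\nu c^\dagger_{0\sigma}\rangle.
$$

They are bounded uniformly in $r$, and even in $r$ by Eq. (5).

We first establish an induction rule. Let $\nu\le3$. Suppose that $M^-_{\nu'}(r)\equiv0$ for all $\nu'<\nu$ and all $r$, and that $M^-_\nu(0)\equiv0$. Take a bath with $A=c_0\pm c_r$ and $\kappa=\Omega^{\nu+1}/2$. Equation (8) gives

$$
w=\sum_{\nu'=0}^3\Omega^{\nu-\nu'}\big[M^-_{\nu'}(0)\pm M^-_{\nu'}(r)\big],\qquad e\le\Omega^{-1}.
$$

For each $\Omega$, a further admissible perturbation cancels the terms with $\nu'<\nu$ to any accuracy. Letting $\Omega\to\infty$ shows that $M^-_\nu(0)\pm M^-_\nu(r)\in\mathcal K$. Since $-M^-_\nu(0)\in\mathcal K$, we conclude that $M^-_\nu(r)\equiv0$ for all $r$.

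It remains to check the on-site moments. We suppress the spin index, let a bar denote the opposite spin, and put $\chi_r=c_r\bar n_r$. The equations of motion are

$$
\mathcal Lc_0=\sum_rt(r)c_r-U\chi_0, \tag{11}
$$

$$
\mathcal L\chi_0=[t(0)-U]\chi_0+\sum_{r\ne0}t(r)\big[c_r\bar n_0+c_0\bar c_0^\dagger\bar c_r-c_0\bar c_r^\dagger\bar c_0\big]. \tag{12}
$$

Equations (5) and (11) imply, with $*$ denoting convolution,

$$
U^2\,\mathrm{Re}\sum_\sigma\langle\chi_r^\dagger\mathcal L^\nu\chi_0\rangle
=\big(M^-_{\nu+2}-2\,t*M^-_{\nu+1}+t*t*M^-_\nu\big)(r). \tag{13}
$$

We now apply the rule order by order.

- For $\nu=0$, $M^-_0(r)\equiv0$ because it is a hopping energy.
- For $\nu=1$, Eq. (11) gives $M^-_1(0)\equiv-2U\langle n_\uparrow n_\downarrow\rangle\equiv0$. Hence $M_1^-(r)\equiv0$. By Eq. (11) again, $\theta(r):=\mathrm{Re}\sum_\sigma\langle c_r^\dagger\chi_0\rangle\equiv0$.
- For $\nu=2$, Eq. (13) gives $M^-_2(0)\equiv2U^2\langle n_\uparrow n_\downarrow\rangle\equiv0$. Hence $M^-_2(r)\equiv0$.
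- For $\nu=3$, multiply Eq. (12) on the left by $\chi_0^\dagger$. The three terms in the sum become $\chi_0^\dagger c_r$, $\bar\chi_0^\dagger\bar c_r$ and $0$. Equation (13) then gives
$$
M_3^-(0)\equiv2U^2\Big([t(0)-U]\langle n_\uparrow n_\downarrow\rangle+\sum_{r\neq0}t(r)\theta(r)\Big)\equiv0.
$$
Hence $M_3^-(r)\equiv0$.

Exchanging $c$ and $c^\dagger$ preserves the form of Eq. (1) up to a constant, with $t(r)$ replaced by $U\delta_{r0}-t(r)$. It also preserves the class of admissible perturbations. The same argument therefore gives $M^+_\nu(r)\equiv0$ for $\nu\le3$.

It follows that the anticommutator moments satisfy

$$
\mathrm{Re}\sum_\sigma\langle\{\mathcal L^\nu c_0,c_r^\dagger\}\rangle=M_\nu^-(r)+(-1)^\nu M_\nu^+(r)\equiv0,\qquad \nu\le3.
$$

By Eq. (5), Eq. (13) also holds for anticommutators. Since $U>0$, we obtain $\mathrm{Re}\sum_\sigma\langle\{\mathcal L\chi_0,\chi_r^\dagger\}\rangle\equiv0$.

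For $r\ne0$, only the term of Eq. (12) with that value of $r$ contributes:

$$
\{\mathcal L\chi_0,\chi_r^\dagger\}=t(r)\big[\bar n_0\bar n_r+c_0c_r^\dagger\bar c_0^\dagger\bar c_r+c_0c_r^\dagger\bar c_r^\dagger\bar c_0\big].
$$

The sum of the right-hand side over spins is $t(r)\big[\frac12n_0n_r+2\,\mathbf S_0\cdot\mathbf S_r-2\Phi_r^\dagger\Phi_0\big]$. Dividing by $t(r)/2$ proves Eq. (10). ∎

**Absence of magnetization**

Every state in $\mathcal F$ has $\langle\mathbf S\rangle=0$. This follows from the Gaussian domination argument of Kubo and Kishi (16), which we recall.

Add the term $-B\sum_r s_r$ to $H$, where $s_r=n_{r\uparrow}-n_{r\downarrow}$. In a Trotter decomposition with time step $\tau$, each on-site factor is

$$
e^{\tau Un_{r\uparrow} n_{r\downarrow}+\tau Bs_r}=e^{\tau Un_r/2}\,e^{\tau B^2/(2U)}\,\mathbb E\,e^{i\varphi(s_r-B/U)},
$$

where $\varphi$ is a centered Gaussian of variance $\tau U$. For fixed fields $\varphi$, the traces over the two spin components are complex conjugates, so their product is nonnegative. Bounding the phases $e^{-i\varphi B/U}$ by one gives $P(B)\le P+B^2/(2U)$.

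On the other hand, each state in $\mathcal F$ gives $P(B)\ge P+B\langle s_0\rangle$. Hence $\langle s_0\rangle=0$, and spin rotations give the other components.

**Proof of the theorem**

Let $f_R$ be $R^{-6}$ times the sum of $\mathcal O(r-r')$ over the pairs $r\ne r'$ in a cube of side $R$ for which $t(r-r')\ne0$. By Lemma 5, $f_R\in\mathcal K$. By Eq. (3), the omitted pairs form a vanishing fraction of all pairs. Thus, uniformly on $\mathcal F$ as $R\to\infty$,

$$
f_R=\langle n_R^2\rangle+4\langle\mathbf S_R^2\rangle-4\langle\Phi_R^\dagger\Phi_R\rangle+o(1).
$$

At an extreme point of $\mathcal F$ with real $\langle\Phi\rangle$, ergodicity and the absence of magnetization give

$$
f_R+x^2\longrightarrow n^2. \tag{14}
$$

We also need an upper bound valid on all of $\mathcal F$. Let $[n_-,n_+]$ be the range of $n$ on $\mathcal F$, and let $\ell(n)=(n_-+n_+)n-n_-n_+$ be the chord of $n^2$ over this interval. The functions

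$$
\langle n_R^2\rangle+4\langle\mathbf S_R^2\rangle-\ell(n)
$$

are continuous and affine on $\mathcal F$. By the Cauchy-Schwarz inequality, they decrease along $R=2^k$.

Their limit is upper semicontinuous and affine, and it equals $n^2-\ell(n)\le0$ at extreme points. By Bauer's maximum principle, it is nonpositive on all of $\mathcal F$. By compactness, the maxima of the decreasing sequence converge to the maximum of its limit. Since $x^2\le4\langle\Phi_R^\dagger\Phi_R\rangle$, we obtain along this sequence

$$
f_R+x^2\le\ell(n)+o(1)\qquad\text{uniformly on }\mathcal F. \tag{15}
$$

First take $g$ to be the identity, so that $y=n$. Suppose that $y_-<y_+$, and put $y_0=(y_-+y_+)/2$. Choose extreme points $\omega_\pm$ of $\mathcal F$ with $y=y_\pm$, and make $\langle\Phi\rangle$ real in each by a gauge transformation. In both states $n^2=\ell(n)$. Since $\ell(n)$ is an affine function of $y$, its value $\ell_0$ at $y_0$ is the mean of its values at $\omega_\pm$.

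Apply Lemma 4 with $f=f_R$. For the resulting $v$, Eq. (15) shows that the maximum of Eq. (9) is at most

$$
\ell_0+y_0^2+vy_0+j+o(1).
$$

The maximum is also at least the mean of the values at $\omega_+$ and $\omega_-$. By Eq. (14), that mean is at least

$$
\ell_0+y_0^2+\tfrac14(y_+-y_-)^2+vy_0-j-o(1).
$$

The terms containing $v$ cancel, leaving $(y_+-y_-)^2\le8j+o(1)$. Letting $R\to\infty$ and $j\to0$ gives a contradiction. Hence $n$ is constant on $\mathcal F$.

Now take an arbitrary $g$. The function $\ell(n)=n^2$ is constant on $\mathcal F$, so it is again affine in $y$. The same comparison shows that $y$ is constant on $\mathcal F$.

Choose $g$ supported on the $q\mathbb Z^3$ translates of a single pair of sites $r,r'$. This shows that the left side of Eq. (4) is the same in all states of $\mathcal F$. Since $\mathcal F$ is invariant under unit translations, it depends only on $r-r'$. Any two periodic ground states have a common period, so $\gamma$ is independent of $q$. The identity

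$$
-P=\sum_rt(r)\gamma(r)-U\langle n_\uparrow n_\downarrow\rangle
$$

then fixes the double occupancy $D$.

Finally, let $(\mu_i,U_i)\to(\mu,U)$. Every limit point of translation-invariant ground states at $(\mu_i,U_i)$ is a ground state at $(\mu,U)$. Uniqueness of $\gamma(r)$ and $D$ therefore implies their continuity. The pressure is convex in $(\mu,U)$, and $(\gamma(0),D)$ is a continuous subgradient of it. Hence $P$ is continuously differentiable. ∎
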